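# Crossover functions on both sides of the antiferromagnetic transition in a nearly nested two-dimensional metal

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the onset of commensurate Heisenberg antiferromagnetism in a two-dimensional metal with hot spots, keeping the fermions in the critical theory. We work at a small nesting parameter $v$, the limit that controls the $z=1$ fixed point of Schlief, Lunts and Lee. To leading order in this limit we obtain the staggered susceptibility as a function of wavevector, frequency, temperature and distance from the transition, on both the disordered and the ordered side. The results follow from a free energy functional for arbitrary static spin textures. An exact inequality for this functional shows that no first-order transition, into any texture, pre-empts the instability of the paramagnet. On the ordered side the ground-state energy has a positive cubic term, so the moment and the spin stiffness both grow linearly with the distance from the critical point. We also find the equation of state and the stiffness at all temperatures, and several universal amplitude ratios.

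## I. INTRODUCTION

When the antiferromagnetic wavevector connects points of the Fermi surface, called hot spots, spin fluctuations decay into particle-hole pairs. Two approaches have been taken to the resulting quantum transition in two dimensions.

The first eliminates the fermions in favor of a damping term $|\omega|$, which gives $z=2$ [1,2]. Sachdev, Chubukov and Sokol [3] proposed that the whole staggered susceptibility is then fixed by a universal crossover function and four zero-temperature parameters. They computed this function on the disordered side, for an order parameter with $N=\infty$ components. On the ordered side they used mean-field theory, in which the squared moment and the stiffness are both linear in the tuning parameter. They cautioned that their bosonic action might fail near the critical point, and showed that it fails in the ordered phase. They left open the calculation of crossovers from an action that keeps the fermions and holds on both sides.

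The second approach starts from such an action. Abanov and Chubukov [4] and Metlitski and Sachdev [5] showed that the fermions generate singular vertices which invalidate the $z=2$ theory, and that the hot spots flow towards nesting. Schlief, Lunts and Lee [6] found that near nesting the theory has a small parameter. They obtained the critical propagator at $T=0$ and the exponents, among them $z=1$. Later work treated the whole Fermi surface and pairing [7]. Monte Carlo simulations on small lattices did not find this fixed point [8], while larger ones show a drift towards it [9].

As far as we know, the thermal crossover function of this fixed point has not been computed, nor have the equation of state and stiffness of the adjacent ordered phase. Even the order of the transition needs checking. In itinerant ferromagnets, a negative nonanalytic term in the free energy destroys the critical point [10]. Signs of a first-order transition were also seen in Ref. [8], away from nesting, when the bare quartic coupling was set to zero.

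In this paper we solve the crossover problem of Ref. [3] near nesting, for the physical case $N=3$. Our results describe the low-energy end of the crossover and take the place of the $z=2$ scaling function there. They do not address the crossover to insulator-like behavior at higher energies.

Section II defines the model and states the results. Section III derives the free energy of a static texture and proves a lower bound on it. The crossover functions are evaluated in Sec. IV, and Sec. V discusses their meaning and limitations. The susceptibilities of the ordered state are computed in the Appendix.

## II. SCALING FORM

We set $\hbar=k_B=1$ and use the minimal hot-spot model of Ref. [6]. One pair of hot spots is described by a spinor $\psi$ with Lagrangian

$$
\psi^\dagger\left(\partial_\tau+vk_x+k_y\tau_3+\lambda\,\tau_1\vec\phi\cdot\vec\sigma\right)\psi ,\qquad \lambda^2=\frac{\pi v}{2}. \tag{2.1}
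$$

The Pauli matrices $\tau_i$ act on the two hot spots and $\vec\sigma$ acts on spin. Three more pairs follow by $90^\circ$ rotations, so two pairs move rapidly along $y$ and two along $x$. The large component of the Fermi velocity is set to one. The value of $\lambda$ normalizes $\vec\phi$ so that its Landau damping has unit coefficient. A mass term $r\vec\phi^{\,2}/2$ tunes the transition, with $r$ measured from the quantum critical point.

We take two results from Ref. [6]. First, for $v\to0$ the critical propagator at $T=0$ is

$$
D^{-1}=|\nu|+c\,(|p_x|+|p_y|),\qquad c^2=\frac{vL}{8},\qquad L=\ln\frac cv , \tag{2.2}
$$

so that $v\ll c\ll1$. Second, a diagram with $\ell$ loops, $\ell_f$ of them fermion loops, and $n$ external legs is at most of order

$$
v^{(n-2)/2}\,(v/c)^{\ell-\ell_f}, \tag{2.3}
$$

up to logarithms.

Let $\vec\Delta=\lambda\langle\vec\phi\rangle$, so that $2\Delta$ is the direct spin-density-wave gap. We take $v\to0$ at fixed ratios of $T$, $q$, $\Delta$ and $r/c$, and call their common scale $E$. We require $E$ to be low enough that the bare kinetic and quartic terms of $\vec\phi$ are negligible. It must also lie above the pairing scale, which is exponentially small in this limit [6]. The slowly running couplings are evaluated at the scale $E$. All results have relative corrections of order $1/L$, as does Eq. (2.2).

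Define

$$
\kappa(\epsilon)=\epsilon\coth\frac{\epsilon}{2T}. \tag{2.4}
$$

This function is even, and for $T>0$ it is strictly convex, because $(x\coth x)''=2(x\coth x-1)/\sinh^2x$. Below, $\langle\cdots\rangle$ denotes an average over two independent uniform angles $\theta,\theta'$, with

$$
s=\sin\theta,\qquad s'=\sin\theta',\qquad \epsilon=\Delta(s+s').
$$

Our results are as follows.

(*i*) For $r+4cT\ge0$, the paramagnet has a lower free energy than every other static texture. Its staggered susceptibility is

$$
\chi^{-1}(\mathbf q,\omega)=r-i\omega+c\left[q_x\coth\frac{q_x}{2T}+q_y\coth\frac{q_y}{2T}\right]. \tag{2.5}
$$

(*ii*) For $r+4cT<0$, the commensurate state has an amplitude $\Delta$ given by the unique positive solution of

$$
r+2c\,\big\langle\kappa(\epsilon)+2\epsilon\,\kappa'(\epsilon)\big\rangle=0 . \tag{2.6}
$$

It is lower in free energy than every spiral, and its stiffness is

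$$
\rho_s=\frac{c\Delta^2}{\pi v}\,\big\langle(1+ss')\,\kappa''(\epsilon)\big\rangle>0 . \tag{2.7}
$$

(*iii*) The transverse and longitudinal susceptibilities of this state, $a=\perp,\parallel$, are

$$
\chi_a^{-1}(\mathbf q,i\nu)=r+\sum_{\mu=x,y}\left[\frac{|\nu|}{2}\,P_a(\nu,q_\mu)+c\,\mathcal K_a(q_\mu)\right], \tag{2.8}
$$

$$
P_\perp=\frac1{P_\parallel}=\left(\frac{\nu^2+q_\mu^2}{\nu^2+q_\mu^2+4\Delta^2}\right)^{1/2}. \tag{2.9}
$$

The kernels $\mathcal K_a$ are given as explicit quadratures in Eqs. (A7)–(A9). At $\Delta=0$, Eq. (2.8) reduces to Eq. (2.5). The damping factors (2.9) are one-loop quantities, studied earlier in Refs. [3,11]; the static parts are new.

For frequencies of order $cE$, these results take the form

$$
\chi=\frac1{cT}\,\Phi\!\left(\frac{\mathbf q}{T},\frac{\omega}{cT},\frac{r}{cT}\right), \tag{2.10}
$$

with no further parameter in $\Phi$. Four zero-temperature inputs thus suffice, as in Ref. [3]. Here they are the overall amplitude, the Fermi velocity, $c$ and $r$.

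## III. FREE ENERGY OF A STATIC TEXTURE

### A. Selection of diagrams

Let $F[\vec\Delta]$ be the sum of one-particle-irreducible diagrams in a static background $\vec\Delta(x,y)$. Each external leg carries a factor $\Delta/\lambda\sim v^{-1/2}$. By Eq. (2.3), a diagram therefore contributes at most $E^3v^{-1}(v/c)^{\ell-\ell_f}$ to the free energy density, whatever its number of legs. We must keep $\vec\Delta$ to all orders in the fermion propagators.

The estimate (2.3) counts the range of momenta along the Fermi surface: $E/v$ for a fermion loop and $E/c$ for any other loop. A temperature or a gap of order $E$ leaves these ranges unchanged. Soft boson modes with zero Matsubara frequency need separate treatment, which is given in Sec. IV D.

Consider the pair (2.1). Its Green function at fermionic frequency $\omega$ is

$$
G(\omega;x,y;x',y')=-\frac iv\,\mathrm{sgn}\,\omega\;\theta(\omega t)\,e^{-\omega t}K(y,y';t),\qquad t=\frac{x-x'}{v}, \tag{3.1}
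$$

where

$$
K(y,y';t)=\langle y|e^{-iHt}|y'\rangle,\qquad H=-i\tau_3\partial_y+\tau_1\vec\Delta(y)\cdot\vec\sigma . \tag{3.2}
$$

Equation (3.1) follows by integrating over $k_x$. The relevant times are $t\sim1/E$, during which the fermion drifts along $x$ by only $v/E$. We may therefore hold the $x$ argument of $\vec\Delta$ fixed.

For $\ell=\ell_f$ there is a single fermion loop. All its propagators have the same frequency, so by Eq. (3.1) they all run in the same direction along $x$. The loop can close only through contact terms. These shift $r$, and their higher powers of $\Delta$ vanish with the inverse bandwidth. This is the known vanishing of the static hot-spot vertices [4,5].

For $\ell-\ell_f=1$ the diagrams are rings of $n$ fermion loops joined by $n$ boson lines. The background-dependent part of a loop of the pair (2.1) confines $\nu$ and $p_y$ to order $E$. It is independent of $p_x$ until $|p_x|\sim E/v$. The ring thus contains $\int dp_x\,D^n$.

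For $n\ge2$ this integral converges at $|p_x|\sim E/c$, and these rings together contribute of order $E^3/c$. For $n=1$ it is logarithmic over the range

$$
E/c\ll|p_x|\ll E/v, \tag{3.3}
$$

and gives $E^3L/c$. The leading term is therefore the exchange diagram, $n=1$. Diagrams with $\ell-\ell_f\ge2$ are smaller by powers of $v/c$. Throughout the range (3.3) we have $D\simeq1/(c|p_x|)$, independently of $T$, $r$ and $\Delta$.

### B. The exchange diagram

With $X^a=\tau_1\sigma^a$, the exchange diagram for one pair is

$$
\frac{\lambda^2}{2}\,T^2\sum_{\omega,\omega'}\int d^2x\,d^2x'\,D(\omega-\omega';\mathbf x-\mathbf x')\sum_a\mathrm{tr}\left[X^aG(\omega;\mathbf x,\mathbf x')X^aG(\omega';\mathbf x',\mathbf x)\right].
$$

By Eq. (3.1), $\omega$ and $\omega'$ must have opposite signs. There are $\nu/2\pi T$ pairs with $\omega>0>\omega'$ and $\omega-\omega'=\nu$, and the reversed signs give an equal contribution. Using $\lambda^2/2\pi v=1/4$ and adding the two pairs that move along $y$, we obtain

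$$
F_y=\frac12\int dx\,dy\,dy'\int_0^\infty dt\;T\sum_{\nu>0}\nu e^{-\nu t}\,D(\nu;vt,y-y')\sum_a\mathrm{tr}\left[X^aKX^aK^\dagger\right]. \tag{3.4}
$$

The kernel $K$ has delta-function fronts, at $y-y'=t$ in the block $K_{11}$ and at $y-y'=-t$ in $K_{22}$. The trace pairs $K_{11}$ with $K_{22}^\dagger$. The product of the two fronts is independent of $\vec\Delta$. Each front also multiplies the other block at the far edge of its light cone, where that block vanishes. Only the smooth part of $K$ matters.

The modes in the range (3.3) are independent of $p_y$ on the scale $E$, so $D$ acts as a delta function of $y-y'$. For $\nu t\sim1$ its weight is

$$
\int\frac{dp_x}{2\pi}\,\frac{e^{ip_xvt}}{\nu+c|p_x|}=\frac{L+O(1)}{\pi c}. \tag{3.5}
$$

The frequency sum is then elementary:

$$
T\sum_{\nu>0}\nu e^{-\nu t}=\frac{w(t)}{2\pi},\qquad w(t)=\left(\frac{\pi T}{\sinh\pi Tt}\right)^2 . \tag{3.6}
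$$

Two symmetries fix the form of $K(y,y;t)$. The relation $\sigma_2H^*\sigma_2=-H$ makes every block a real combination of $1$ and $i\vec\sigma$. The relation $\tau_2H\tau_2=-H$ gives $K_{22}=K_{11}^\dagger$ and makes the off-diagonal blocks antihermitian. Hence

$$
K(y,y;t)=\frac12\begin{pmatrix}\alpha+i\vec\beta\cdot\vec\sigma&-i\vec b_-\cdot\vec\sigma\\-i\vec b_+\cdot\vec\sigma&\alpha-i\vec\beta\cdot\vec\sigma\end{pmatrix}, \tag{3.7}
$$

with real $\alpha,\vec\beta,\vec b_\pm$. To lowest order in the background, $\vec b_\pm=\vec\Delta(y\pm t/2)$, while $\alpha$ and $\vec\beta$ are of second order. At short times $\alpha\simeq-\Delta^2t/2$.

Since $\sum_a\sigma^a\sigma^a=3$ and $\sum_a\sigma^a\sigma^b\sigma^a=-\sigma^b$, the trace in Eq. (3.4) equals

$$
\mathcal E=3\alpha^2+\vec\beta^{\,2}-\vec b_+\cdot\vec b_- . \tag{3.8}
$$

As $t\to0$, $\mathcal E=-\Delta^2+O(t^2)$. The resulting divergence of the $t$ integral is a temperature-independent shift of $r$, which we subtract.

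The prefactor of $\int dt\,w\,\mathcal E$ is $L/4\pi^2c$. Write it as $c'/\pi\lambda^2$, where $c'=vL/8c$. We will repeatedly use

$$
\frac2\pi\int_0^\infty dt\left[\frac1{t^2}-w(t)\cos\epsilon t\right]=\kappa(\epsilon). \tag{3.9}
$$

At second order in a Fourier component of the texture, $\mathcal E$ averages to $-\overline{\Delta^2}\cos q_yt$, where a bar denotes the average over $y$. The exchange diagram thus adds $c'\kappa(q_y)$ to the inverse susceptibility. At $T=0$ this must reproduce Eq. (2.2), so $c'=c$. This condition is exactly the relation $c^2=vL/8$ of Ref. [6], which checks the sign and all numerical factors.

Adding the pairs that move along $x$, we arrive at

$$
F[\vec\Delta]=\frac1{\lambda^2}\int d^2x\left\{\frac r2\Delta^2+\frac c\pi\sum_{\mu=x,y}\int_0^\infty dt\left[w(t)\,\mathcal E_\mu+\frac{\Delta^2}{t^2}\right]\right\}. \tag{3.10}
$$

Here $\mathcal E_\mu$ is computed from the one-dimensional problem (3.2) along the direction $\mu$. Equation (3.10) holds to all orders in $\Delta/T$ and in the gradients of the texture.

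### C. Absence of a first-order transition

We now show that every smooth periodic texture obeys

$$
F[\vec\Delta]\;\ge\;\frac{r+4cT}{2\lambda^2}\int d^2x\;\Delta^2 , \tag{3.11}
$$

with equality only for $\vec\Delta\equiv0$.

Fix $x$, and release a right-moving fermion at $y_0$ with unit spinor $\eta$. Its two components are $\delta(y-y_0-t)\eta+\varphi_1$ and $\varphi_2$. Inside the light cone,

$$
(\partial_t+\partial_y)\varphi_1=-i\vec\Delta\cdot\vec\sigma\,\varphi_2,\qquad(\partial_t-\partial_y)\varphi_2=-i\vec\Delta\cdot\vec\sigma\,\varphi_1 . \tag{3.12}
$$

Integrating the second equation across the front gives $\varphi_2=-\frac i2\vec\Delta\cdot\vec\sigma\,\eta$ just behind it.

Equations (3.12) conserve the density $|\varphi_1|^2+|\varphi_2|^2$, whose current is $|\varphi_1|^2-|\varphi_2|^2$. Apply this conservation law to the triangle with vertices $(y_0,0)$, $(y_0+t/2,\,t/2)$ and $(y_0,t)$ in the space-time plane.

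Probability enters through the front at the rate $2|\varphi_2|^2=\Delta^2/2$. It leaves through the upper side at the rate $2|\varphi_1|^2\ge0$. It leaves through the side $y=y_0$ at the rate $|\varphi_2|^2-|\varphi_1|^2$, which by Eq. (3.7) equals $(\vec b_+^{\,2}-\alpha^2-\vec\beta^{\,2})/4$. Therefore

$$
\int_0^tdt'\left(\vec b_+^{\,2}-\alpha^2-\vec\beta^{\,2}\right)(y_0,t')\;\le\;2\int_0^{t/2}du\;\Delta^2(y_0+u). \tag{3.13}
$$

A left-moving fermion gives the mirror inequality for $\vec b_-$. Define

$$
Q_\pm(t)=\overline{\Delta^2+\alpha^2+\vec\beta^{\,2}-\vec b_\pm^{\,2}}\, .
$$

Averaging Eq. (3.13) over $y_0$ gives $\int_0^tQ_\pm\,dt'\ge0$ for every $t$. The weight $w$ is positive and decreasing, and $Q_\pm=O(t^2)$ at small $t$. An integration by parts then gives $\int_0^\infty w\,Q_\pm\,dt\ge0$.

Equation (3.8) can be rearranged as

$$
\overline{\Delta^2+\mathcal E}=\tfrac12(Q_++Q_-)+2\,\overline{\alpha^2}+\tfrac12\,\overline{|\vec b_+-\vec b_-|^2}. \tag{3.14}
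$$

It follows that $\int w\,\overline{(\Delta^2+\mathcal E)}\,dt\ge0$. The inequality is strict for a nonzero texture, because $\alpha\simeq-\Delta^2t/2$ at short times.

Finally, Eq. (3.9) at $\epsilon=0$ gives $\int(t^{-2}-w)\,dt=\pi T$. Each direction therefore contributes at least $cT\Delta^2/\lambda^2$ to the mean density in Eq. (3.10). This proves Eq. (3.11).

The coefficient $r+4cT$ is the inverse static susceptibility of the paramagnet at $\mathbf q=0$. The paramagnet is thus the unique minimum up to and including the point where it becomes linearly unstable. This excludes an earlier jump into any state, including incommensurate and noncoplanar ones.

## IV. CROSSOVER FUNCTIONS

### A. Disordered side

The quadratic part of Eq. (3.10) gives the static inverse susceptibility $r+c\kappa(q_x)+c\kappa(q_y)$. The single fermion loop adds $|\nu|$ at every temperature, as shown in the Appendix. By Eq. (2.3), the frequency dependence of all other diagrams is smaller than this by $v/c$, up to logarithms. Analytic continuation gives Eq. (2.5).

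The correlation length along an axis follows from the nearest pole of $\chi(q_x,0,0)$. The expansion $\kappa=2T+4T\sum_{\nu>0}q^2/(q^2+\nu^2)$ shows that poles occur only at real $q_x^2$. We find

$$
\xi^{-1}=2Tx,\qquad x\cot x=-1-\frac r{2cT},\qquad 0<x<\pi . \tag{4.1}
$$

With $T_0=-r/4c$ for $r<0$, the limiting behaviors are

$$
\begin{aligned}
&(a)\quad r/cT\gg1: &&\xi^{-1}\to2\pi T,\\
&(b)\quad r=0: &&\xi^{-1}\simeq4.06\,T,\qquad\chi^{-1}(0,\omega)=4cT-i\omega,\\
&(c)\quad 0<T-T_0\ll T_0: &&\xi^{-2}\simeq24\,T(T-T_0).
\end{aligned}\tag{4.2}
$$

In $(b)$ we used the first positive root of $\tan x=-x$, which is $2.029$. In $(a)$ the tail of the correlations is set by the thermal length of the fermions, and the half-width of the peak in $q$ is the larger quantity $r/c$.

### B. Uniform and spiral states

Let the texture lie in the 1–2 spin plane, and write it as the complex field $\Delta_c=\Delta_1+i\Delta_2$. Then $\tau_3\sigma_3$ is conserved. Define

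$$
a=\alpha-i\beta_3,\qquad b=b_{-,1}+ib_{-,2},\qquad\tilde b=b_{+,1}-ib_{+,2}.
$$

The other components vanish, and

$$
\mathcal E=3(\mathrm{Re}\,a)^2+(\mathrm{Im}\,a)^2-\mathrm{Re}\,(b\tilde b). \tag{4.3}
$$

Let $A-1$, $B$ and $\tilde B$ be the Laplace transforms of $a$, $b$ and $\tilde b$, with variable $\zeta$. Up to constant factors, $A$, $B$ and $\tilde B$ are the entries of the local resolvent of $H$. They obey the Eilenberger equations [12]

$$
\left(\zeta+\tfrac12\partial_y\right)B=\Delta_cA,\qquad\left(\zeta-\tfrac12\partial_y\right)\tilde B=\Delta_c^*A,\qquad A^2+B\tilde B=1 . \tag{4.4}
$$

For uniform $\Delta$ the solution is $A=\zeta/\Omega$ and $B=\tilde B=\Delta/\Omega$, where $\Omega=(\zeta^2+\Delta^2)^{1/2}$. Hence $a=-\Delta J_1$ and $b=\tilde b=\Delta J_0$. All Bessel functions have argument $\Delta t$.

For the spiral $\Delta_c=\Delta e^{iqy}$, we replace $\zeta$ by $\zeta+iq/2$ and multiply $B,\tilde B$ by $e^{\pm iqy}$. This gives

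$$
\mathcal E=\Delta^2\left[3J_1^2-J_0^2+(1-\cos qt)(J_0^2-J_1^2)\right]. \tag{4.5}
$$

Bessel's integral gives $J_0^2=\langle\cos\epsilon t\rangle$ and $J_1^2=-\langle ss'\cos\epsilon t\rangle$. With Eq. (3.9), the free energy density of a spiral of wavevector $\mathbf q$ becomes

$$
f=\frac{\Delta^2}{\lambda^2}\left\{\frac r2+c\big\langle(1+3ss')\kappa(\epsilon)\big\rangle+\frac c4\sum_\mu\big\langle(1+ss')\left[\kappa(\epsilon+q_\mu)+\kappa(\epsilon-q_\mu)-2\kappa(\epsilon)\right]\big\rangle\right\}. \tag{4.6}
$$

Since $1+ss'\ge0$ and $\kappa$ is convex, the last term is positive for $\mathbf q\ne0$. The commensurate state therefore lies below every spiral of the same amplitude. Equating this term to $\rho_sq^2/2$ at small $q$ gives Eq. (2.7).

At $\mathbf q=0$ we use the identity

$$
\partial_\Delta\left[\Delta^2(3J_1^2-J_0^2)\right]=-2\Delta\,(1+2\Delta\partial_\Delta)J_0^2,
$$

which gives

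$$
\lambda^2\,\partial_\Delta f=\Delta\left[r+2c\,\langle\kappa+2\epsilon\kappa'\rangle\right]. \tag{4.7}
$$

By convexity, $\kappa+2\epsilon\kappa'$ increases with $|\epsilon|$. The bracket therefore rises monotonically from $r+4cT$ to infinity. It has exactly one zero when $r+4cT<0$, and this zero tends continuously to $0$ as $T\to T_0$. This establishes Eq. (2.6).

### C. Limits on the ordered side

At $T=0$ we have $\kappa=|\epsilon|$ and $\langle|s+s'|\rangle=8/\pi^2$. Integrating Eq. (4.7) gives

$$
f=\frac1{\lambda^2}\left[\frac r2\Delta^2+\frac{16c}{\pi^2}|\Delta|^3\right]. \tag{4.8}
$$

In the stiffness, $\kappa''\to2\delta(\epsilon)$ and $\langle(1+ss')\delta(s+s')\rangle=2/\pi^2$. Near $T_0$ we instead use $\kappa\simeq2T+\epsilon^2/6T$ and $\langle\epsilon^2\rangle=\Delta^2$. The two regimes are

$$
\begin{aligned}
&(d)\quad 0<T_0-T\ll T_0: &&\Delta^2=\tfrac{12}5\,T(T_0-T), &&\rho_s=\frac{4c}{5\pi v}(T_0-T),\\
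&(e)\quad T\ll T_0: &&\Delta=\frac{\pi^2|r|}{48c}=\frac{\pi^2}{12}\,T_0, &&\rho_s=\frac{4c\Delta}{\pi^3v}=\frac{|r|}{12\pi v}.
\end{aligned}\tag{4.9}
$$

The ground-state moment is thus linear in $|r|$, and the stiffness is linear in the moment. Mean-field theory gives $\Delta\propto|r|^{1/2}$ and $\rho_s\propto\Delta^2$ [3].

At $T>0$, for small $q$ and $|\omega|\ll|q_\mu|$, Eq. (2.8) reduces to

$$
\chi_\perp^{-1}=\frac{\lambda^2\rho_s}{\Delta^2}\,q^2-\frac{i\omega}{4\Delta}\left(|q_x|+|q_y|\right). \tag{4.10}
$$

The Goldstone mode is overdamped, as in Refs. [3,11], and its rate is now fixed by Eq. (2.7). For $T\ll T_0$ the rate is $8cq^2/[\pi^2(|q_x|+|q_y|)]$.

### D. Thermal fluctuations

We now return to the zero-frequency modes, which did not enter Eq. (3.4). Measure lengths in units of $1/T$ and $\vec\Delta$ in units of $T$. Then $F/T$ is $c/\lambda^2\sim c/v$ times a functional that depends only on $r/cT$. Each loop of static modes costs a factor $v/c$, up to logarithms. The saddle point is therefore accurate unless these modes become soft, which happens in two places.

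The first is a window $|T-T_0|/T_0\lesssim v/c$, again up to logarithms. Here Eq. (3.10) reduces to the classical $O(3)$ theory

$$
f=\frac1{\lambda^2}\left[\frac{r+4cT}{2}\Delta^2+\frac c{12T}(\nabla\vec\Delta)^2+\frac{5c}{12T}\Delta^4\right]. \tag{4.11}
$$

Its fluctuations round the onset at $T_0$ into a crossover.

The second is at very long distances below $T_0$, where the Goldstone modes destroy the order. The standard result for an $O(3)$ magnet of stiffness $\rho_s$ [13] gives

$$
\ln(\xi T)\simeq\frac{2\pi\rho_s}{T}\;\longrightarrow\;\frac{|r|}{6vT}\qquad(T\ll T_0). \tag{4.12}
$$

At $q\sim E$, Eq. (2.8) then describes fluctuations about the local axis of order. The measured susceptibility is the average $(2\chi_\perp+\chi_\parallel)/3$.

## V. CONCLUSIONS

The physical picture is simple. Near nesting, the fermions of a hot-spot pair move along almost one-dimensional chains. Free fermions give a static texture no energy beyond a mass term. Its gradient energy, its thermal mass and its nonlinearity all come from the exchange of spin fluctuations with large momentum along the Fermi surface. These fluctuations are insensitive to the temperature and to the gap. For this reason one functional describes both sides of the transition.

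The same exchange that makes $c^2$ positive in Eq. (2.2) stabilizes the paramagnet against all textures. In particular, the cubic term in Eq. (4.8) is positive, whereas the corresponding term in a two-dimensional ferromagnet is negative [10].

Several predictions contain no adjustable constant. At the critical coupling, $\hbar v_F/\xi\simeq4.06\,k_BT$, where $v_F$ is the large component of the Fermi velocity. On the ordered side, $\Delta(0)/k_BT_0=\pi^2/12$. The static line shape is the sum of two terms $q_\mu\coth(q_\mu/2T)$. The most direct test would be a simulation of the kind in Ref. [9]. Because corrections vanish only as $1/\ln(1/v)$, we expect no more than qualitative agreement with materials.

We close with the limitations and open questions. Equation (3.10) is a leading-order diagrammatic result, based on the power counting of Ref. [6]. The inequality (3.11) and the static crossover functions are exact consequences of that functional. Below $T_0$ we have shown that the commensurate state is the best uniform or spiral state, but we have not proved that it is the minimum among all textures. Our dynamic results are collisionless, so at $T>0$ they exclude the region where both $\omega$ and $q_\mu$ are below the fermion scattering rate. The corrections of order $1/L$, and the extension to large nesting angles, remain to be worked out.

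## APPENDIX: SUSCEPTIBILITIES IN THE ORDERED STATE

### 1. Static kernels

We perturb Eq. (4.4) about a uniform real $\Delta$ by a mode of amplitude $\delta$ and wavevector $q=2p$. Define

$$
\hat h=\frac1{\Omega(\Omega^2+p^2)},\qquad h(t)=\int_0^tdu\,J_0(\Delta u)\,\frac{\sin\left[\sqrt{\Delta^2+p^2}\,(t-u)\right]}{\sqrt{\Delta^2+p^2}} . \tag{A1}
$$

The function $\hat h$ is the Laplace transform of $h$. Since $h(0)=\dot h(0)=0$, the transforms of $\dot h$ and $\ddot h$ are $\zeta\hat h$ and $\zeta^2\hat h$. Subscripts 1 and 2 below denote the order in $\delta$. At second order we need only averages over $y$.

For a transverse mode, $\Delta_c=\Delta+i\delta\cos qy$. Substitution in Eq. (4.4) verifies that

$$
A_1=-i\delta\,p\Delta\hat h\sin qy,\qquad B_1,\tilde B_1=i\delta\,\hat h\left(p\zeta\sin qy\pm\Omega^2\cos qy\right). \tag{A2}
$$

At second order, the averages of $B_2$ and $\tilde B_2$ are equal. The averaged equations are $\zeta\overline{B_2}=\Delta\overline{A_2}$ and

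$$
\frac{2\zeta}\Omega\,\overline{A_2}+\frac{2\Delta}\Omega\,\overline{B_2}+\overline{A_1^2+B_1\tilde B_1}=0 . \tag{A3}
$$

Their solution is

$$
\overline{A_2}=-\frac{\delta^2}4\,\partial_p(p\,\zeta\hat h),\qquad\overline{B_2}=-\frac{\delta^2}4\,\Delta\,\partial_p(p\,\hat h). \tag{A4}
$$

For a longitudinal mode, $\Delta_c=\Delta+\delta\cos qy$, and

$$
A_1=-\delta\,\Delta\zeta\hat h\cos qy,\qquad B_1,\tilde B_1=\delta\,\hat h\left(\zeta^2\cos qy\pm p\zeta\sin qy\right). \tag{A5}
$$

Now $\zeta\overline{B_2}=\Delta\overline{A_2}-\frac12\delta^2\Delta\zeta\hat h$. Together with Eq. (A3), this gives

$$
\overline{A_2}=\frac{\delta^2}4\,\partial_\zeta(\zeta^2\hat h),\qquad\overline{B_2}=\frac{\delta^2}4\,\partial_\Delta(\zeta^2\hat h). \tag{A6}
$$

We invert the transforms and insert them in Eq. (4.3). The average of $\mathcal E$ changes by $\delta^2e_a/2$, where

$$
e_\perp=p^2(\dot h^2+\Delta^2h^2)-(\ddot h+\Delta^2h)^2+\partial_p\left[p\,(3\Delta J_1\dot h+\Delta^2J_0h)\right], \tag{A7}
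$$

$$
e_\parallel=(3\Delta^2+p^2)\dot h^2-\ddot h^2+3\Delta t\,J_1\ddot h-\Delta J_0\,\partial_\Delta\ddot h . \tag{A8}
$$

The change in $f$ is $\chi_a^{-1}\delta^2/4\lambda^2$. Equation (3.10) therefore gives the static part of Eq. (2.8), with

$$
\mathcal K_a(q)=\frac2\pi\int_0^\infty dt\left[\frac1{t^2}+w(t)\,e_a(t)\right]. \tag{A9}
$$

There are two checks. At $\Delta=0$ we have $h=(1-\cos pt)/p^2$. Both $e_a$ then equal $-\cos qt$, and $\mathcal K_a=\kappa(q)$.

At small $p$ we have $h=tJ_1/\Delta-p^2t^2J_2/3\Delta^2+\cdots$, so that

$$
e_\perp=-J_0^2+4\Delta t\,J_0J_1+2p^2t^2(J_0^2-J_1^2)+\cdots . \tag{A10}
$$

The first two terms cancel $r$ by Eq. (2.6), as Goldstone's theorem requires. The last reproduces the stiffness (2.7), which was obtained independently from the spiral. In this expansion $q\to0$ is taken before $T\to0$.

### 2. Damping

For completeness we rederive the one-loop damping. In a uniform background, the levels of the pair (2.1) are $vk_x+\varepsilon$, with $\varepsilon=\pm(k^2+\Delta^2)^{1/2}$. Let $\varepsilon'$ be the level at $k'=k+q_y$, and neglect $vq_x$.

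The integral over $vk_x$ of the difference of Fermi functions equals $\varepsilon'-\varepsilon$ at every temperature. Apart from a constant, the two pairs moving along $y$ therefore add to $\chi^{-1}$ the term

$$
\frac12\int\frac{dk}{2\pi}\sum_{\rm bands}\frac{\varepsilon\varepsilon'-kk'\pm\Delta^2}{\varepsilon\varepsilon'}\;\frac{\nu^2}{\nu^2+(\varepsilon'-\varepsilon)^2}. \tag{A11}
$$

The upper sign is for the longitudinal channel.

Change variables to $\omega=\varepsilon'-\varepsilon$, and let $S=\omega^2-q_y^2$. Then

$$
\varepsilon\varepsilon'-kk'=\Delta^2-\frac S2,\qquad\left|\frac{d\omega}{dk}\right|=\frac{\sqrt{S(S-4\Delta^2)}}{2|\varepsilon\varepsilon'|}.
$$

There are two solutions for $k$ when $S(S-4\Delta^2)>0$, and none otherwise. Equation (A11) becomes

$$
\frac1{2\pi}\int_{-\infty}^\infty d\omega\;\frac{\nu^2}{\nu^2+\omega^2}\;\mathrm{Re}\left(\frac{S-4\Delta^2}{S}\right)^{\pm1/2}. \tag{A12}
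$$

The square root is analytic in the upper half of the $\omega$ plane and tends to one at infinity. Poisson's formula evaluates the integral as $|\nu|/2$ times its value at $\omega=i|\nu|$. This is Eq. (2.9). At $\Delta=0$ the two directions add up to $|\nu|$. At $\mathbf q=0$ the transverse term continues to $-\omega^2/\sqrt{4\Delta^2-\omega^2}$, the form found in Ref. [3].
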